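\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\avg{\langle}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Littlewood--Paley diagonalization of rough changes of variable}
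\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25}

\begin{document}

\begin{abstract}
We prove a Littlewood--Paley diagonalization estimate for every Borel change of variable on $\R^d$ that acts boundedly on $L^p$.
The frequency window follows the pointwise Lipschitz constants of the map, and the bound is a fixed multiple of the norm of the composition operator.
For bi-Lipschitz maps the estimate is therefore independent of the distortion, while at the weak $L^1$ endpoint one logarithm is lost.
We also show that for Lipschitz maps, injective or not, the norm of the off-diagonal part is comparable to the BMO norm of the derivative.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the way in which a change of variable $T_\Phi f:=f\circ\Phi$ moves frequencies.
It has two main theorems: a uniform bound for general maps, and a two-sided bound for Lipschitz maps.

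In their work on directional operators, Di Plinio, Guo, Thiele, and Zorin-Kranich \cite[Theorem 1.1]{DGTZ} considered maps $\Phi(x)=x+A(x)$ of the real line with $\norm{A}_{\Lip}\le 1/100$.
They proved
\begin{equation}\label{eq:DGTZ}
\norm[\Big]{\sum_{t\in2^\Z}\abs{(1-P_t)T_\Phi(\Psi_t*f)}}_p\lesssim\norm{A}_{\Lip}\norm{f}_p,\qquad 1<p<\infty,
\end{equation}
where $\widehat\Psi$ is supported in $\pm[1,1.01]$ and $P_t$ is a smooth projection whose symbol equals $1$ on $\pm t^{-1}[0.99,1.03]$.
The point is the $\ell^1$ sum, since classical Littlewood--Paley theory controls only the $\ell^2$ sum.
We show that this gain persists in all dimensions and without smallness, continuity, or injectivity of $\Phi$, once $P_t$ is adapted to the map.

Fix $d\ge1$, $0<r_0<r_1$, and functions $\Psi\ne0,\Theta,\phi,\chi$ on $\R^d$ with smooth compactly supported Fourier transforms such that
\begin{itemize}
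\item $\widehat\Psi$ is supported in the annulus $r_0\le\abs\xi\le r_1$,
\item $\widehat\Theta$ equals $1$ on this annulus and vanishes near the origin,
\item $\widehat\phi=0$ for $\abs\xi\ge r_0$, and $\widehat\chi=1$ for $\abs\xi\le r_1$.
\end{itemize}
Here $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dif x$.
Dilates are written $\Psi_t=t^{-d}\Psi(\cdot/t)$, and sums over $t$ run over $2^\Z$.
Put
\[
P_t^{\lambda,\Lambda}g:=(\chi_{t/\Lambda}-\phi_{t/\lambda})*g,
\]
with the conventions $\chi_0=\delta_0$ and $\phi_\infty=0$.
The symbol of this operator equals $1$ on the window $\lambda r_0\le t\abs\xi\le\Lambda r_1$.
For fixed $0<\lambda\le\Lambda<\infty$ and $t=1$, every $C_c^\infty$ symbol with this property arises from some $\phi$ and $\chi$.
In particular the projections in \eqref{eq:DGTZ} are of this form.

Let $\Phi:\R^d\to\R^d$ be a Borel map.
Our only assumption is
\begin{equation}\label{eq:W}
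\abs{\Phi^{-1}(S)}\le W\abs S\quad\text{for all Borel sets }S,
\end{equation}
which is another way of writing $\norm{T_\Phi}_{L^p\to L^p}\le W^{1/p}$.
Choose any Borel functions $\lambda:\R^d\to[0,\infty)$ and $\Lambda:\R^d\to(0,\infty]$ with
\begin{equation}\label{eq:window}
\lambda(x)\abs{x-y}\le\abs{\Phi(x)-\Phi(y)}\le\Lambda(x)\abs{x-y}\quad\text{for all }x\ne y.
\end{equation}
Set $\lambda_*(\Phi(x)):=\lambda(x)$, and $\lambda_*:=0$ off the range of $\Phi$.
Since $\lambda$ vanishes on fibers with more than one point, this is unambiguous, and $\lambda_*$ is Borel by the Lusin--Souslin theorem.

The function $T_\Phi(\Psi_t*f)$ is the superposition of the deformed wave packets $U_{z,t}:=\Psi_t(\Phi(\cdot)-z)$ with coefficients $\Theta_t*f(z)$.
We define its off-diagonal part by
\[
\cR_tf(x):=\int\big[(1-P_t^{\lambda_*(z),\Lambda(x)})U_{z,t}\big](x)\;\Theta_t*f(z)\dif z .
\]
Thus the top of the window is read at the point of evaluation, and the bottom at the center of the packet.
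As usual, $H^p$ is the real Hardy space, so that $H^p=L^p$ for $p>1$.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$.
For all $\Phi,\lambda,\Lambda$ satisfying \eqref{eq:W} and \eqref{eq:window},
\[
\norm[\Big]{\sum_t\abs{\cR_tf}}_p\le C\,W^{1/p}\norm f_{H^p}.
\]
The constant $C$ does not depend on $\Phi$, $\lambda$, $\Lambda$, or $W$.
\end{theorem}

Scaling dictates the power of $W$.
If $\abs{\Phi(x)}\lesssim1+\abs x$, then $\Lambda$ can be taken finite at every point of differentiability, and the same remark applies to $1/\lambda_*$ and the inverse of a homeomorphism.
So the theorem has content for maps that are far from Lipschitz.
For a bi-Lipschitz map we may take $\lambda$ and $\Lambda$ constant, and $\cR_t$ becomes the operator in \eqref{eq:DGTZ}.

\begin{corollary}\label{cor:bilip}
Suppose that \eqref{eq:W} holds and that \eqref{eq:window} holds with constants $0<\lambda\le\Lambda<\infty$.
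Write $P_t=P_t^{\lambda,\Lambda}$.
Then, with implicit constants independent of $\Phi,\lambda,\Lambda,W$,
\begin{align}
\label{eq:bilip}
\norm[\Big]{\sum_t\abs{(1-P_t)T_\Phi(\Psi_t*f)}}_p&\lesssim W^{1/p}\norm f_{H^p},\qquad 1\le p<\infty,\\
\label{eq:weak}
\norm[\Big]{\sum_t\abs{(1-P_t)T_\Phi(\Psi_t*f)}}_{1,\infty}&\lesssim W\log(2\Lambda/\lambda)\norm f_1 .
\end{align}
If $d\ge2$ and $\widehat\phi(0)\neq0$, then the logarithm in \eqref{eq:weak} is optimal, and the uniform estimate \eqref{eq:bilip} fails for every $p<1$.
\end{corollary}

In particular, a single constant works in \eqref{eq:bilip} for all volume preserving bi-Lipschitz maps.
For such maps Vishik \cite{Vis} estimated the off-diagonal Littlewood--Paley blocks of $T_\Phi$ one at a time; see also \cite{BK}.
The diagonal part is essentially the paracomposition of Alinhac \cite{Ali}, whose remainder gains derivatives when $\Phi\in C^{1+\epsilon}$.
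Neither approach gives the $\ell^1$ sum at Lipschitz regularity, and \eqref{eq:DGTZ} is the closest earlier result that we know of.

The second theorem identifies the quantity that should stand in place of $\norm A_{\Lip}$ in \eqref{eq:DGTZ}.

\begin{theorem}\label{thm:bmo}
Let $\Phi:\R^d\to\R^d$ be $\Lambda$-Lipschitz and satisfy \eqref{eq:W}.
Let $\lambda>0$ be such that either $\lambda W\Lambda^{d-1}\le1$, or $\abs{\Phi(x)-\Phi(y)}\ge\lambda\abs{x-y}$ for all $x,y$.
For $0<p<\infty$ let $\cN_p$ be the best constant in
\[
\norm[\Big]{\sum_t\abs{(1-P_t^{\lambda,\Lambda})T_\Phi(\Psi_t*f)}}_p\le\cN_p\norm f_{H^p}.
\]
Then
\[
\cN_p\approx\norm{D\Phi}_{\BMO},
\]
with constants that depend on $\Phi$ only through $\lambda,\Lambda,W$.
\end{theorem}

The first condition on $\lambda$ can always be met, so the theorem covers every Lipschitz map for which $T_\Phi$ is bounded, including maps with folds.
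In the setting of \eqref{eq:DGTZ} it says that the best constant is comparable to $\norm{A'}_{\BMO}$, which may be arbitrarily small compared to $\norm A_{\Lip}$.
The lower bound is a quantitative counterpart of the fact that only affine maps preserve band limited functions \cite{Leb}.

The estimate \eqref{eq:DGTZ} was designed for the directional Hilbert transform
\[
H_uf(x,y):=\operatorname{p.v.}\int_{-1}^1f(x+r,y+ru(x,y))\frac{\dif r}r,\qquad (x,y)\in\R\times\R^d,
\]
with $d=1$.
The deduction given in \cite{DGTZ} now yields the following.

\begin{corollary}\label{cor:Hu}
Let $u:\R\times\R^d\to\R^d$ be a bounded Borel function with $\norm{u(x,\cdot)}_{\Lip}\le c<1$ for all $x$.
Let $P_t=P_t^{1-c,1+c}$ and convolution with $\Psi_t$ act in $y$.
Then for $1<p<\infty$ and Schwartz functions $f$,
\[
\norm[\Big]{\sum_t\abs{(1-P_t)H_u(\Psi_t*f)}}_p\lesssim_{c}\sup_x\norm{D_yu(x,\cdot)}_{\BMO}\norm f_p .
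\]
\end{corollary}

As in \cite{DGTZ}, this reduces $L^2$ bounds for $H_u$ to bounds on a single frequency band, which we do not address.
For Lipschitz fields in the plane, $L^2$ bounds have recently been announced in \cite{Ope,Lon}.

From \cite{DGTZ} we take the idea of replacing $\Phi$ by an affine map on each wave packet and measuring the error by the beta numbers of Jones \cite{Jon}.
Guo \cite{Guo} had earlier used these numbers for directional operators.
To obtain uniformity we treat the two sides of the window separately.
Frequencies above it are controlled by the graph of $\Phi$.
Frequencies below it are controlled by the reflected graph and the Jacobian.
For each graph we sort the dyadic cubes by the largest slope seen at their scale or above, in the spirit of the corona decompositions of David and Semmes \cite{DS}; compare \cite{Azz} for quasisymmetric maps.
On each class the graph lies between two Lipschitz envelopes, a device from Mal\'y's proof of Stepanov's theorem \cite{Mal}.
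There may be infinitely many classes, but only a supremum over them enters, and Lemma~\ref{lem:families} shows that it costs nothing.

\section{General changes of variable}

The letters $Q,R$ denote dyadic cubes.
We write $\ell_Q$, $c_Q$, and $Q^{(n)}$ for the side length, the center, and the $n$-th ancestor of $Q$.
Further, $\avg h_S$ is the average of $h$ on $S$, $M$ is the Hardy--Littlewood maximal operator, and
\[
\rho(y):=(1+\abs y)^{-2d-2}.
\]
Fix $N>d/\min(p,2)$ and let $\Psi_t^*f(z):=\sup_v(1+\abs v)^{-N}\abs{\Psi_t*f(z+tv)}$.
The values of this function at points at distance $O(t)$ are comparable.
Peetre's inequality \cite{Pee} states that
\begin{equation}\label{eq:peetre}
\norm[\Big]{\Big(\sum_t(\Psi_t^*f)^2\Big)^{1/2}}_p\lesssim\norm f_{H^p},\qquad0<p<\infty.
\end{equation}
The same holds with $\Theta$ in place of $\Psi$.

\subsection{Carleson embeddings}
For nonnegative sequences indexed by dyadic cubes put
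\[
Sa:=\Big(\sum_Qa_Q^2\one_Q\Big)^{1/2},\qquad
\norm\gamma_{\cC}^2:=\sup_R\frac1{\abs R}\sum_{Q\subseteq R}\gamma_Q^2\abs Q .
\]
We use the duality inequality \cite[Section 5]{FJ}
\begin{equation}\label{eq:duality}
\sum_Q\gamma_Qa_Q\abs Q\lesssim\norm\gamma_{\cC}\norm{Sa}_1 .
\end{equation}
For a single family, the next lemma is a known product estimate for tent spaces, cf.\ \cite{CV}.

\begin{lemma}\label{lem:families}
Let $\cT_k$ be pairwise disjoint families of dyadic cubes with $\norm{\gamma\one_{\cT_k}}_{\cC}\le1$ for each $k$.
Then
\[
\norm[\Big]{\sup_k\sum_{Q\in\cT_k}\gamma_Qa_Q\one_Q}_p\lesssim\norm{Sa}_p,\qquad0<p<\infty.
\]
\end{lemma}
\begin{proof}
Denote the $k$-th sum by $X_k$, and let $p\ge2$.
For $h\ge0$, applying \eqref{eq:duality} to $a_Q\avg h_Q$ gives $\int X_kh\lesssim\int S(a\one_{\cT_k})Mh$.
Hence
\[
\norm{\sup_kX_k}_p^p\le\sum_k\norm{X_k}_p^p\lesssim\int\sum_kS(a\one_{\cT_k})^p\le\norm{Sa}_p^p .
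\]
Now let $p<2$, $\alpha>0$, and $V=\{Sa>\alpha\}$.
Outside $\{M\one_V\gtrsim1\}$ only cubes with $\abs{Q\cap V}\le\abs Q/2$ contribute, and for these $\sum a_Q^2\abs Q\le2\int_{V^c}(Sa)^2$.
The case $p=2$ therefore gives
\[
\abs{\{\sup_kX_k>\alpha\}}\lesssim\abs{\{Sa>\alpha\}}+\alpha^{-2}\int_{Sa\le\alpha}(Sa)^2 .
\]
Integrate against $\alpha^{p-1}\dif\alpha$.
\end{proof}

The second embedding will handle the Jacobian.
For bounded $w$ let
\[
\cD_kw(z,t):=\sup_\theta\abs[\Big]{\int\theta(y)w(z+ty)\dif y},
\]
where $\theta$ ranges over the Lipschitz functions with $\int\theta=0$ and $\abs\theta+\abs{\nabla\theta}\le(1+\abs y)^{-k}$.
Wilson's theorem on the intrinsic square function \cite{Wil} gives
\begin{equation}\label{eq:wilson}
\norm[\Big]{\Big(\sum_t\cD_{d+1}w(\cdot,t)^2\Big)^{1/2}}_r\lesssim_r\norm w_r,\qquad1<r<\infty.
\end{equation}
We abbreviate $\cD:=\cD_{2d+1}$, so that $\cD\le\cD_{d+1}$.

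\begin{lemma}\label{lem:jacobian}
Let $0\le w\le W$.
\begin{enumerate}
\item The sequence $\gamma_Q=\sup_{z\in Q}\cD w(z,\ell_Q)$ satisfies $\norm\gamma_{\cC}\lesssim W$.
\item Let $G,G^*\ge0$ be measurable, with $G$ finite and $G(z,t)\le(1+\abs{z-z'}/t)^dG^*(z')$ for all $z,z',t$.
Then for $1<q<\infty$,
\[
\norm[\Big]{\Big(\sum_tG(\cdot,t)^2\,\cD w(\cdot,t)^2\Big)^{1/2}}_q\lesssim_q W^{1/q'}\norm{G^*}_{L^q(w)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By homogeneity let $W=1$.
The values of $\cD w(\cdot,\ell_Q)$ on $Q$ are comparable.
To estimate the sum over $Q\subseteq R$ in (1), apply \eqref{eq:wilson} with $r=2$ to $w\one_{3R}$, and note that $\cD(w\one_{(3R)^c})(z,t)\lesssim t/\ell_R$ for $z\in R$.

For (2) put $w_j:=w\one_{G^*>2^j}$.
We claim that
\begin{equation}\label{eq:layers}
G(z,t)\,\cD w(z,t)\lesssim\sum_{j\in\Z}2^j\cD_{d+1}w_j(z,t).
\end{equation}
Suppose $2^i<G(z,t)\le2^{i+1}$.
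Then $G^*>0$ everywhere, so $w=w_i+\sum_{j<i}(w_j-w_{j+1})$.
It is enough to show
\[
\cD(w_j-w_{j+1})(z,t)\lesssim2^{j-i}\cD_{d+1}(w_j-w_{j+1})(z,t),\qquad j<i.
\]
We may assume $i-j>d+1$.
The function $(w_j-w_{j+1})(z+ty)$ vanishes unless $(1+\abs y)^d\ge2^{i-j-1}$, and in particular it vanishes on the unit ball.
Given a test function $\theta$ for $\cD$, multiply it by $\min(1,2^{j+1-i}(1+\abs y)^d)$, and restore the mean zero condition with a multiple of a fixed bump in the unit ball.
This does not change the pairing, and the result is $O(2^{j-i})$ times a test function for $\cD_{d+1}$.
So \eqref{eq:layers} holds.

The square function in (2) is thus $O(\sum_j2^jY_j)$, where $Y_j^2=\sum_t\cD_{d+1}w_j(\cdot,t)^2$.
Since $w_j\le1$, \eqref{eq:wilson} gives $\norm{Y_j}_r^r\lesssim\int w_j$ for all $1<r<\infty$.
Choose $q_0,q_1>1$ and $\epsilon>0$ with $(1+\epsilon)q_0<q<(1-\epsilon)q_1$.
Then
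\begin{align*}
\abs[\Big]{\Big\{\sum_j2^jY_j>C2^n\Big\}}
&\le\sum_j\abs{\{Y_j>2^{n-j-\epsilon\abs{n-j}}\}}\\
&\lesssim\sum_{j\ge n}2^{(j-n)(1+\epsilon)q_0}\int w_j+\sum_{j<n}2^{(j-n)(1-\epsilon)q_1}\int w_j .
\end{align*}
Multiplying by $2^{nq}$ and summing in $n$ gives the bound $\sum_j2^{jq}\int w_j\lesssim\int(G^*)^qw$.
\end{proof}

\subsection{Beta numbers for arbitrary graphs}
To error functions $E_Q:\R^d\to[0,\infty)$ we attach the numbers
\begin{equation}\label{eq:beta}
\beta_Q:=\ell_Q^{-1}\int E_Q(c_Q+\ell_Qy)\rho(y)\dif y
\lesssim\ell_Q^{-1}\sum_{n\ge0}2^{-n(d+2)}\avg{E_Q}_{3Q^{(n)}} .
\end{equation}
We record three elementary facts.
An affine map $A$ satisfies
\begin{equation}\label{eq:affine}
\abs{A(y)}\lesssim(1+\abs{y-c_Q}/\ell_Q)\avg{\abs A}_Q .
\end{equation}
Treating the first $n$ generations of subcubes of $R$ separately, one finds
\begin{equation}\label{eq:ancestor}
\norm{(\gamma_{Q^{(n)}})_Q}_{\cC}\le(n+1)^{1/2}\norm\gamma_{\cC}.
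\end{equation}
Finally, if $E\ge0$, $\norm E_{\Lip}\lesssim1$, and $\epsilon=\int E\rho\lesssim1$, then averaging over balls of radius $\epsilon^{1/(d+1)}$ gives
\begin{equation}\label{eq:sup}
\sup_{\abs y\le1}E(y)\lesssim\epsilon^{1/(d+1)}.
\end{equation}

\begin{lemma}[{cf.\ \cite{Dor,Jon}}]\label{lem:dor}
Let $F:\R^d\to\R^d$ be Lipschitz.
There are affine maps $A_Q$ with $\norm{A_Q}_{\Lip}\lesssim\norm F_{\Lip}$ such that the numbers \eqref{eq:beta} attached to $E_Q=\abs{F-A_Q}$ satisfy $\norm\beta_{\cC}\lesssim\norm{DF}_{\BMO}$.
\end{lemma}
\begin{proof}
Let $A_Q$ minimize $\Omega_Q:=\ell_Q^{-1}\avg{\abs{F-A_Q}}_{3Q}$.
Comparison with the constant $F(c_Q)$ and \eqref{eq:affine} give the Lipschitz bound.
Dorronsoro's theorem \cite{Dor} states that $\sum_Q\Omega_Q^2\abs Q\lesssim\norm{DF}_2^2$ for $F\in W^{1,2}$.
Apply it to $\zeta\cdot(F-A)$, where $\zeta$ is a cutoff between $3R$ and $5R$, and $A$ is the affine map such that $F-A$ and $D(F-A)$ have mean zero on $5R$.
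By the inequalities of Poincar\'e and John--Nirenberg, $\norm\Omega_{\cC}\lesssim\norm{DF}_{\BMO}$.

Telescoping with \eqref{eq:affine} shows $\avg{E_Q}_{3Q^{(n)}}\lesssim2^n\ell_Q\sum_{i=0}^n\Omega_{Q^{(i)}}$.
Hence $\beta_Q\lesssim\sum_n2^{-n}\Omega_{Q^{(n)}}$, and \eqref{eq:ancestor} applies.
\end{proof}

Now let $\cG\subset\R^d\times\R^d$ be any set whose second projection has at least two points.
Write $\cG(S):=\{v:(x,v)\in\cG\text{ for some }x\in S\}$.
For $0<L<\infty$, call $x$ an \emph{$L$-point} if there is $(x,v)\in\cG$ with
\[
\abs{v'-v}\le L\abs{x'-x}\quad\text{for all }(x',v')\in\cG .
\]
Let $\cQ$ consist of the dyadic cubes that contain an $L$-point for some $L$.

\begin{lemma}\label{lem:corona}
To each $Q\in\cQ$ one can assign $m_Q\in2^\Z$, an affine map $A_Q$, and a function $E_Q\ge0$ with the following properties.
The constants depend only on $d$.
\begin{itemize}
\item[(a)] $m_Q\in\{m_{Q^{(1)}},2m_{Q^{(1)}}\}$ and $\diam\cG(Q)\le m_Q\ell_Q$.
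\item[(b)] $\norm{A_Q}_{\Lip}+\norm{E_Q}_{\Lip}\lesssim m_Q$, and $\abs{v-A_Q(y)}\le E_Q(y)$ for all $(y,v)\in\cG$.
\item[(c)] For every $m\in2^\Z$, the numbers \eqref{eq:beta} satisfy $\norm{(\beta_Q\one_{m_Q=m})_Q}_{\cC}\lesssim m$.
\item[(d)] If $Q$ contains an $L$-point, then $m_Q\lesssim L$ and
\[
\norm{A_Q}_{\Lip}\le L\big(1+C(\beta_Q/L)^{1/(d+1)}\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $m_Q$ be the least power of $2$ with
\[
m_Q\ge\sup_{R\supseteq Q}\ell_R^{-1}\diam\cG(3R).
\]
The supremum is positive, and it is $O(L)$ if $Q$ contains an $L$-point.
Property (a) follows from $3Q\subset3Q^{(1)}$.

Fix $m$ such that $\cQ_m:=\{Q\in\cQ:m_Q\le m\}$ is nonempty.
This family contains the ancestors of its members.
For $1\le i\le d$ define
\[
F_i^-(y):=\inf_{(x,v)\in\cG}(v_i+2m\abs{x-y}),\qquad
F_i^+(y):=\sup_{(x,v)\in\cG}(v_i-2m\abs{x-y}).
\]
Then $F_i^-(y)\le v_i\le F_i^+(y)$ for $(y,v)\in\cG$.
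Let $Q\in\cQ_m$ and pick $(x,v)\in\cG$ with $x\in Q$.
For any $(x',v')\in\cG$, the smallest $R\supseteq Q$ with $\ell_R\ge\abs{x'-x}$ has $x'\in 3R$, so
\[
\abs{v'-v}\le m(\ell_Q+2\abs{x'-x}).
\]
It follows that $\abs{F_i^\pm(x)-v_i}\le m\ell_Q$.
In particular, the functions $F_i^\pm$ are finite and $2m$-Lipschitz.
Let $\Pi$ be the first projection of $\cG$ and put
\[
e:=\sum_i\abs{F_i^+-F_i^-}+m\dist(\cdot,\Pi).
\]
Then $\norm e_{\Lip}\lesssim m$, and $e\lesssim m\ell_Q$ on $3Q$ for every $Q\in\cQ_m$.
Therefore $\alpha_Q:=\one_{\cQ_m}(Q)\ell_Q^{-1}\avg e_{3Q}$ satisfies
\begin{equation}\label{eq:gap}
\sum_{Q\subseteq R}\alpha_Q^2\abs Q\lesssim\int_{3R}\ \sum_{\ell\in2^\Z:\ \ell\gtrsim e(y)/m}\frac{e(y)^2}{\ell^2}\dif y\lesssim m^2\abs R .
\end{equation}
For the cubes with $m_Q=m$, let $A_Q$ be given by Lemma~\ref{lem:dor} for $F^-=(F_i^-)_i$, and let $E_Q:=\abs{F^--A_Q}+e$.
Then (b) holds.
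The contribution of $e$ to $\beta_Q$ is $O(\sum_n2^{-n}\alpha_{Q^{(n)}})$, so (c) follows from Lemma~\ref{lem:dor}, \eqref{eq:gap}, and \eqref{eq:ancestor}.

It remains to prove the second part of (d).
Let $x\in Q$ be an $L$-point.
We may assume $\norm{A_Q}_{\Lip}>L$, so that $m_Q\approx L$.
For $\abs{y-x}=\ell_Q$ and $y'\in\Pi$, property (b) gives
\begin{align*}
\abs{A_Q(y)-A_Q(x)}&\le\abs{A_Q(y)-A_Q(y')}+E_Q(y')+L\abs{y'-x}+E_Q(x)\\
&\le L\ell_Q+E_Q(x)+E_Q(y)+Cm_Q\abs{y-y'}.
\end{align*}
The infimum over $y'$ of the last term is at most $CE_Q(y)$.
Now apply \eqref{eq:sup} to $E_Q(x+\ell_Q\,\cdot)/(L\ell_Q)$, for which $\epsilon\approx\beta_Q/L\lesssim1$.
\end{proof}

\subsection{Cancellation at unit scale}
The slope of $A_Q$ may fall slightly outside the window.
This is harmless, because a smooth symbol that vanishes on the window is flat at its edge.

\begin{lemma}\label{lem:unit}
Fix $0\le r_-<r_+$, $0\le\sigma\le1$, $N\ge0$, and a measure $\mu$ that is the sum of a Schwartz function and a multiple of $\delta_0$, with $\widehat\mu=0$ on $Z:=\{\sigma r_-\le\abs\xi\le r_+\}$.
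Suppose that
\begin{itemize}
\item $g$ has spectrum in $\{r_-\le\abs\xi\le r_+\}$ and $\abs{g(v)}\le(1+\abs v)^N$;
\item $E\ge0$, $\norm E_{\Lip}\lesssim1$, and $\epsilon:=\int E\rho\lesssim1$;
\item $A$ is affine, $\abs{A(0)}\le E(0)$, and the singular values of $DA$ are within $O(\epsilon^{1/(d+1)})$ of $[\sigma,1]$.
\end{itemize}
Then
\begin{align}
\label{eq:grad}
\abs{g(v)}+\abs{\nabla g(v)}&\lesssim(1+\abs y)^N\quad\text{whenever }\abs{v-A(y)}\le E(y),\\
\label{eq:cancel}
\abs[\Big]{\int g\circ A\dif\mu}&\lesssim\epsilon .
\end{align}
\end{lemma}
\begin{proof}
Convolution with a fixed Schwartz function reproduces $g$, so $\abs{\nabla g(v)}\lesssim(1+\abs v)^N$.
By \eqref{eq:sup} we have $\abs{A(y)}+E(y)\lesssim1+\abs y$, and \eqref{eq:grad} follows.

The spectrum of $g\circ A$ lies in the image of that of $g$ under $(DA)^T$.
This is clear for Schwartz $g$.
In general, multiply $g$ by wider and wider dilates of a band limited Schwartz function and pass to the limit.
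Hence, for $\epsilon^{1/(d+1)}<\delta\lesssim1$, the spectrum lies in the $C\delta$-neighborhood of $Z$.

Let $\zeta$ equal $1$ on the $2C\delta$-neighborhood of $Z$, vanish off the $3C\delta$-neighborhood, and satisfy $\abs{\partial^\alpha\zeta}\lesssim\delta^{-\abs\alpha}$.
In \eqref{eq:cancel} we may replace $\mu$ by the function $\nu$ with $\widehat\nu=\zeta\widehat\mu$.
Since $\widehat\mu$ vanishes to infinite order on $Z$, every derivative of $\widehat\nu$ is $O(\delta^{d+1})$.
Thus $\abs{\nu(y)}\lesssim\delta^{d+1}(1+\abs y)^{-N-d-1}$, and the integral is $O(\delta^{d+1})$.
Let $\delta$ decrease to $\epsilon^{1/(d+1)}$.
\end{proof}

\subsection{Frequencies above the window}\label{sec:high}
We begin the proof of Theorem~\ref{thm:main} by splitting $\cR_t=\cR_t^++\cR_t^-$, where
\begin{align*}
\cR_t^+f(x)&=\big[(\delta_0-\chi_{t/\Lambda(x)})*T_\Phi(\Psi_t*f)\big](x),\\
\cR_t^-f(x)&=\int_{\lambda_*>0}(\phi_{t/\lambda_*(z)}*U_{z,t})(x)\;\Theta_t*f(z)\dif z .
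\end{align*}
To estimate $\cR_t^+$, apply Lemma~\ref{lem:corona} to the graph of $\Phi$, and put $F(x,t):=\Psi_t^*f(\Phi(x))$.

Fix $x$ and $t$.
We may assume $\Lambda(x)<\infty$ and $F(x,t)>0$, as otherwise $\cR_t^+f(x)=0$.
Then $x$ is a $\Lambda(x)$-point.
Let $s=t/\Lambda(x)$, let $Q\ni x$ satisfy $\ell_Q\le s<2\ell_Q$, and rescale:
\begin{equation}\label{eq:rescale}
\begin{aligned}
\varphi(y)&=\frac{\Phi(x+sy)-\Phi(x)}t,&A(y)&=\frac{A_Q(x+sy)-\Phi(x)}t,\\
g(v)&=\frac{\Psi_t*f(\Phi(x)+tv)}{F(x,t)},&E(y)&=\frac{E_Q(x+sy)}t .
\end{aligned}
\end{equation}
Then $\abs{\varphi-A}\le E$, and $\cR_t^+f(x)=F(x,t)\int g\circ\varphi\dif\mu$ with $\mu=\delta_0-\chi(-\,\cdot)$.
By (b), (c), and (d), Lemma~\ref{lem:unit} applies with $\sigma=r_-=0$, $r_+=r_1$, and $\epsilon\approx\beta_Q/\Lambda(x)\approx\ell_Q\beta_Q/t$.
By \eqref{eq:grad}, replacing $\varphi$ by $A$ changes the integral by $O(\epsilon+\abs{A(0)})$.
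With \eqref{eq:cancel} we get
\[
\abs{\cR_t^+f(x)}\lesssim t^{-1}F(x,t)\big(\ell_Q\beta_Q+\abs{A_Q(x)-\Phi(x)}\big).
\]
For $R\ni x$, we have by \eqref{eq:affine} and (b) that $\abs{A_R(x)-A_{R^{(1)}}(x)}\lesssim\ell_R(\beta_R+\beta_{R^{(1)}})$.
Moreover $\abs{A_R(x)-\Phi(x)}\le E_R(x)\lesssim\Lambda(x)\ell_R$, which tends to zero with $\ell_R$.
Telescoping yields
\begin{equation}\label{eq:pointwise}
\abs{\cR_t^+f(x)}\lesssim F(x,t)\sum_{R\ni x:\ \Lambda(x)\ell_R\le t}\frac{\ell_R\beta_R}t .
\end{equation}

Put $\tau_R:=m_R\ell_R$ and write $t=2^j\tau_R$.
By (d), the terms of \eqref{eq:pointwise} satisfy $2^{-j}\Lambda(x)\le m_R\le2^{j_0}\Lambda(x)$ for some integer $j_0=j_0(d)$.
For given $x$ and $j$ this leaves at most $j+j_0+1$ values of $m_R$.
Hence
\[
\sum_t\abs{\cR_t^+f}\lesssim\sum_{j\ge-j_0}(j+j_0+1)2^{-j}X_j,\qquad
X_j(x):=\sup_m\sum_{R\ni x:\ m_R=m}\frac{\beta_R}mF(x,2^j\tau_R).
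\]
We claim that, uniformly in $j\ge-j_0$,
\begin{equation}\label{eq:Xj}
\norm{X_j}_p\lesssim\norm[\Big]{\Big(\sum_tF(\cdot,t)^2\Big)^{1/2}}_p .
\end{equation}
Call $R$ \emph{rising} if $m_R=2m_{R^{(1)}}$.
For given $x$ and $m$ there is at most one rising cube in the sum, and $\beta_R\lesssim m_R$ by (c).
So the rising cubes contribute $O(\sup_tF(x,t))$ to $X_j(x)$.

By (a) we always have $\tau_R\le\tau_{R^{(1)}}$, with strict inequality if $R$ is not rising.
Therefore distinct non-rising cubes containing $x$ have distinct values of $\tau_R$.
Also $\diam\Phi(R)\le\tau_R$, so $F(\cdot,2^j\tau_R)$ is comparable on $R$ to a constant $a_R$.
Setting $a_R=0$ for rising cubes and for cubes outside $\cQ$, we obtain $Sa\lesssim(\sum_tF(\cdot,t)^2)^{1/2}$.
Now \eqref{eq:Xj} follows from (c) and Lemma~\ref{lem:families}, with the families $\{R:m_R=m\}$ and $\gamma_R=\beta_R/m_R$.

By \eqref{eq:W} and \eqref{eq:peetre}, the right side of \eqref{eq:Xj} is $O(W^{1/p}\norm f_{H^p})$.
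Summing in $j$ gives the required bound for $\cR_t^+$.

\subsection{Frequencies below the window}
Let $w\le W$ be the density of the push-forward of Lebesgue measure under $\Phi$.
This time we apply Lemma~\ref{lem:corona} to the reflected graph $\cG=\{(\Phi(x),x):x\in\R^d\}$.

Assume first that $p>1$.
By duality it suffices to bound $\sum_t\abs{\int h^{(t)}\cR_t^-f}$, where $\abs{h^{(t)}}\le h$ and $\norm h_{p'}=1$.
We have
\[
\int h^{(t)}\cR_t^-f=\int_{\lambda_*>0}J(z,t)\,\Theta_t*f(z)\dif z,\qquad
J(z,t):=\int H_{z,t}(x)\Psi_t(\Phi(x)-z)\dif x,
\]
with $H_{z,t}:=h^{(t)}*\phi_{t/\lambda_*(z)}(-\,\cdot)$.
With absolute values inside, the triple integral is $O(\int Mh\cdot T_\Phi(\abs{\Psi_t}*\abs{\Theta_t*f}))$, which is finite.
This justifies the exchange of integrals and shows that $\cR_t^-f$ is defined almost everywhere.
Put
\[
G(z,t):=\inf_x\,(1+\abs{z-\Phi(x)}/t)^dMh(x),\qquad G^*:=\sup_tG(\cdot,t).
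\]
Then $G(z,t)\le(1+\abs{z-z'}/t)^dG(z',t)$, so $G(\cdot,t)$ is continuous and the hypothesis of Lemma~\ref{lem:jacobian}(2) holds.
Since $G^*\circ\Phi\le Mh$,
\begin{equation}\label{eq:Gstar}
\norm{G^*}_{L^{p'}(w)}\lesssim1,\qquad\text{and hence}\qquad\norm{G^*w}_{p'}\lesssim W^{1/p}.
\end{equation}

Fix $t$ and $z=\Phi(x_0)$ with $L:=1/\lambda_*(z)<\infty$.
Then $z$ is an $L$-point of $\cG$.
Let $Q\ni z$ have side length $t$, and rescale:
\[
g(v)=H_{z,t}(x_0+tLv),\qquad A(y)=\frac{A_Q(z+ty)-x_0}{tL},\qquad E(y)=\frac{E_Q(z+ty)}{tL}.
\]
The spectrum of $g$ lies in $\{\abs\xi\le r_0\}$.
For all $x,x'$ we have
\[
\abs{H_{z,t}(x')}\lesssim(1+\abs{x'-x}/(tL))^dMh(x),\qquad\abs{x-x_0}\le L\abs{\Phi(x)-z}.
\]
Therefore $\abs{g(v)}\lesssim G(z,t)(1+\abs v)^d$.
After normalizing $g$, Lemma~\ref{lem:unit} applies with $\mu=\Psi$, $\sigma=r_-=0$, $r_+=r_0$, and $\epsilon\approx\beta_Q/L$.

If $\Phi(x)=z+ty$, then $v=(x-x_0)/(tL)$ satisfies $\abs{v-A(y)}\le E(y)$ by (b).
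Using \eqref{eq:grad} to replace $H_{z,t}(x)=g(v)$ by $g(A(y))$, and then pushing forward by $\Phi$, we get
\[
\abs{J(z,t)}\lesssim\sum_{i=1}^2\abs[\Big]{\int\theta_i(y)w(z+ty)\dif y},\qquad\theta_1=(g\circ A)\Psi,\quad\theta_2=G(z,t)E\rho .
\]
By \eqref{eq:grad}, \eqref{eq:cancel}, and the Lipschitz bound for $E$, both functions satisfy
\[
\abs{\theta_i}+\abs{\nabla\theta_i}\lesssim G(z,t)(1+\abs y)^{-2d-1},\qquad\abs[\Big]{\int\theta_i}\lesssim G(z,t)\,\epsilon .
\]
Subtract from $\theta_i$ a multiple of a fixed bump in the unit ball so that the mean becomes zero.
Since $G(z,t)\lesssim G^*$ on $B(z,t)$, this gives
\begin{equation}\label{eq:J}
\begin{aligned}
\abs{J(z,t)}&\lesssim G(z,t)\Big(\frac{\beta_Q}L\avg w_{B(z,t)}+\cD w(z,t)\Big)\\
&\lesssim\frac{\beta_Q}LM(G^*w)(z)+G(z,t)\,\cD w(z,t).
\end{aligned}
\end{equation}

Multiply by $\abs{\Theta_t*f(z)}$, sum in $t$, and integrate in $z$.
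The second term contributes $O(W^{1/p}\norm f_p)$ by the inequalities of Cauchy--Schwarz and H\"older, Lemma~\ref{lem:jacobian}(2), \eqref{eq:Gstar}, and \eqref{eq:peetre}.
For the first term let $a_Q:=\sup_Q\abs{\Theta_{\ell_Q}*f}$, so that $\norm{Sa}_p\lesssim\norm f_{H^p}$ by \eqref{eq:peetre}.
By (d),
\[
\sum_{Q\ni z}\frac{\beta_Q}La_Q=\sum_{m\in2^\Z:\ m\lesssim L}\frac mL\sum_{Q\ni z:\ m_Q=m}\frac{\beta_Q}ma_Q
\lesssim\sup_m\sum_{Q\ni z:\ m_Q=m}\frac{\beta_Q}ma_Q .
\]
By (c) and Lemma~\ref{lem:families}, the right side has $L^p$ norm $O(\norm f_{H^p})$.
H\"older's inequality, the maximal theorem, and \eqref{eq:Gstar} now bound the first term.

If $p=1$, take $h=1$.
Then $\abs g\lesssim1$, and the first line of \eqref{eq:J} becomes $\abs{J(z,t)}\lesssim W\beta_Q/L+\cD w(z,t)$.
The first term is handled by Lemma~\ref{lem:families} as before, and the second by Lemma~\ref{lem:jacobian}(1) and \eqref{eq:duality}.
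Theorem~\ref{thm:main} is proved.\qed

\subsection{Application to bi-Lipschitz maps}
\begin{proof}[Proof of Corollary~\ref{cor:bilip}]
A bi-Lipschitz map of $\R^d$ to itself is onto, so $\lambda_*=\lambda$ and $\cR_tf=(1-P_t)T_\Phi(\Psi_t*f)$.
Thus \eqref{eq:bilip} is a case of Theorem~\ref{thm:main}.

Let $K=\Lambda/\lambda$.
The kernel $k_t(x,z):=(1-P_t)U_{z,t}(x)$ of $\cR_t$ satisfies
\[
\int\big(\abs{k_t}+t\abs{\nabla_zk_t}\big)\dif x\lesssim W,\qquad\int\abs{\Phi(x)-z}\abs{k_t}\dif x\lesssim WKt .
\]
The second bound uses $\abs{\Phi(x)-z}\le\Lambda\abs{x-y}+\abs{\Phi(y)-z}$ and the fact that the kernel of $P_t$ has first absolute moment $O(t/\lambda)$.
So a mean zero function $b$ supported on $Q$ obeys
\[
\sum_t\int_{\Phi(x)\notin3Q}\abs{\cR_tb}\dif x\lesssim W\norm b_1\sum_t\min\Big(\frac{\ell_Q}t,1,\frac{Kt}{\ell_Q}\Big)\lesssim W\log(2K)\norm b_1 .
\]
Now \eqref{eq:weak} follows from the Calder\'on--Zygmund decomposition.
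We use \eqref{eq:bilip} with $p=2$ for the good part, and $\abs{\Phi^{-1}(3Q)}\lesssim W\abs Q$ for the exceptional set.

For the optimality let $K$ be large.
Choose orthogonal coordinates $z=(z_1,z')$ so that $\Psi^0(s):=\int\Psi(s,z')\dif z'$ does not vanish identically on $s>0$.
By injectivity of the Mellin transform there is $\tau\in\R$ with $c_0:=\abs{\int_0^\infty\Psi^0_t(s)s^{i\tau}\dif s}>0$, and $c_0$ does not depend on $t$.
Let $\omega$ be the real or the imaginary part of $\frac12\one_{s>0}s^{i\tau}$, chosen so that $\abs{\int\Psi^0_t\omega}\ge c_0/4$ for at least half of the dyadic $t\in[r_0/K,1]$.
Let $w$ be the $1$-periodic function equal to $1+\omega$ on $[-\frac12,\frac12)$, and define $\Phi$ by
\[
\Phi^{-1}(z):=\Big(\int_0^{z_1}w,\ Kz'\Big).
\]
We may take $\lambda=1/K$, $\Lambda=2$, and $W=\frac32K^{d-1}$.

Let $f$ be surface measure on $\Z\times\R^{d-1}$.
Then $T_\Phi(\Psi_t*f)$ is a function of $x_1$ with period $l=\int_0^1w\in[\frac12,\frac32]$ and mean
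\[
l^{-1}\int\Psi_t^0w=l^{-1}\int\Psi_t^0\omega+O(t).
\]
For $Kt\ge r_0$, its convolution with $\phi_{Kt}$ is $\widehat\phi(0)$ times this mean.
Its convolution with $\delta_0-\chi_{t/2}$ is $O(t)$ wherever $\dist(\Phi_1(x),\Z)\ge1/4$.
At all such points
\[
\sum_{r_0/K\le t\le1}\abs{\cR_tf(x)}\gtrsim\log K .
\]
Restrict $f$ to $[-n,n]^d$ with $n$ large, and mollify slightly.
The finitely many kernels involved are smooth in $z$ and decay rapidly in $\abs{\Phi(x)-z}$, so the bound persists at those of the above points with $\Phi(x)\in[-n/2,n/2]^d$.
They form a set of measure $\approx Wn^d$, while $\norm f_1\approx n^d$.
Hence the logarithm is needed.

Finally, suppose that \eqref{eq:bilip} held for some $p<1$.
Real interpolation with $L^2$ \cite{FRS} would give the bound $O(W)$ from $H^{1,\infty}\supset L^1$ to $L^{1,\infty}$, which we have just excluded.
\end{proof}

\section{Lipschitz changes of variable}

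This section contains the proofs of Theorem~\ref{thm:bmo} and Corollary~\ref{cor:Hu}.
Constants may now depend on $\lambda,\Lambda,W$.
We write $P_t=P_t^{\lambda,\Lambda}$, and from now on $\cR_tf$ means $(1-P_t)T_\Phi(\Psi_t*f)$.
The kernel of this operator is $k_t(x,z)=(1-P_t)U_{z,t}(x)$.

\subsection{The upper bound}
Take $A_Q,E_Q,\beta_Q$ from Lemma~\ref{lem:dor} applied to $\Phi$, and rescale as in \eqref{eq:rescale}.
Let $\sigma=\lambda/\Lambda$.
Testing \eqref{eq:W} on a ball shows $W\Lambda^d\ge1$, so $\sigma\le1$ under either hypothesis.
We have $\cR_tf(x)=F(x,t)\int g\circ\varphi\dif\mu$, where
\[
\mu=\delta_0-(\chi-\phi_{1/\sigma})(-\,\cdot),
\]
and $\widehat\mu$ vanishes on $\{\sigma r_0\le\abs\xi\le r_1\}$.

We check the condition on singular values in Lemma~\ref{lem:unit}.
Let $\delta=\epsilon^{1/(d+1)}$ and let $B$ be the closed unit ball.
By \eqref{eq:sup}, $\abs{\varphi-A}\lesssim\delta$ on $B$.
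Since $\abs{\varphi(y)}\le\abs y$, the singular values of $DA$ are at most $1+C\delta$.
In the bi-Lipschitz case $\abs{\varphi(y)}\ge\sigma\abs y$, so they are at least $\sigma-C\delta$.
In the other case $W\Lambda^d\le1/\sigma$.
As $\varphi(B)$ lies in the $C\delta$-neighborhood of $A(B)$, \eqref{eq:W} gives
\[
\sigma\abs B\le\abs{\varphi(B)}\le(\abs{\det DA}+C\delta)\abs B .
\]
Together with the upper bound on the singular values, this again shows that the least one is at least $\sigma-C\delta$.

The derivation of \eqref{eq:pointwise} now applies to $\cR_t$.
Writing $t=2^j\ell_R$, we obtain
\[
\sum_t\abs{\cR_tf}\lesssim\sum_{j:\ 2^j\ge\Lambda}2^{-j}\sum_R\beta_RF(\cdot,2^j\ell_R)\one_R .
\]
The function $F(\cdot,2^j\ell_R)$ is comparable to a constant on $R$.
Lemma~\ref{lem:families} for a single family, together with Lemma~\ref{lem:dor}, \eqref{eq:W}, and \eqref{eq:peetre}, gives $\cN_p\lesssim\norm{D\Phi}_{\BMO}$ for all $0<p<\infty$.

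\subsection{The lower bound}
It is enough to treat $p=2$.
Indeed, for $p\ne2$ choose $q$ on the other side of $2$.
Real interpolation \cite{FRS} and the upper bound give $\cN_2\lesssim\cN_p^{1-\theta}\cN_q^\theta\lesssim\cN_p^{1-\theta}\norm{D\Phi}_{\BMO}^\theta$ for some $0<\theta<1$.

We first show that the bounded function
\[
\kappa(z,t):=\int\abs{k_t(y,z)}\,(1+\abs{\Phi(y)-z}/t)^{-2d-1}\dif y
\]
satisfies a Carleson condition.
Then we recover $\Phi$ from it.

\begin{lemma}\label{lem:test}
For every ball $B=B(z_0,r)$ we have $\sum_{t\le r}\int_B\kappa(z,t)^2\dif z\lesssim\cN_2^2\,r^d$.
\end{lemma}
\begin{proof}
Restrict $t$ to a finite set of scales $\le r$, and call the resulting left side $I$.
Take independent random signs $\varepsilon_{z,t}$ and a uniformly distributed $\omega\in[0,1)^d$, and put
\[
f:=\sum_t\ \sum_{z\in B\cap t(\Z^d+\omega)}\varepsilon_{z,t}\,\kappa(z,t)\,t^d\Theta_t(\cdot-z).
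\]
Then $\mathbb E\norm f_2^2=\norm\Theta_2^2I$.
Since $\Psi*\Theta=\Psi$, the coefficient of $\varepsilon_{z,t}$ in $\cR_tf(y)$ is $t^d\kappa(z,t)k_t(y,z)$.
The average of $\abs{\cR_tf(y)}$ over the signs is at least the modulus of any one coefficient.
The weights $(1+\abs{\Phi(y)-z}/t)^{-d-1}$ have bounded sum over the lattice, so averaging in $\omega$ gives
\[
\mathbb E\abs{\cR_tf(y)}\gtrsim\int_B\kappa(z,t)\abs{k_t(y,z)}(1+\abs{\Phi(y)-z}/t)^{-d-1}\dif z .
\]
Let $h(y):=(1+\abs{\Phi(y)-z_0}/r)^{-d}$.
Then $\norm h_2^2\lesssim r^d$ by \eqref{eq:W}, and $h(y)\gtrsim(1+\abs{\Phi(y)-z}/t)^{-d}$ for $z\in B$ and $t\le r$.
Consequently
\[
I\lesssim\mathbb E\int h\sum_t\abs{\cR_tf}\lesssim\cN_2\,r^{d/2}I^{1/2}.\qedhere
\]
\end{proof}

Let $b$ be a large power of $2$.
Choose $\eta$ with $\widehat\eta$ smooth, supported in $\{b/2\le\abs\xi\le2b\}$, and nonzero in the interior of this annulus.
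If $b$ is large enough, then $\eta_t*\abs{P_tU_{z,t}}^2=0$ for all $z$ and $t$.

\begin{lemma}\label{lem:recover}
For all $x$ and $t$ we have $t^{-1}\abs{\eta_t*\Phi(x)}\lesssim(\rho_t*\kappa(\cdot,t))(\Phi(x))$.
\end{lemma}
\begin{proof}
The substitution $z=\Phi(y)-tv$ shows that
\[
t^d\int(z-\Phi(x))\abs{U_{z,t}(y)}^2\dif z-\norm\Psi_2^2\,\Phi(y)
\]
does not depend on $y$.
Since $\eta$ has mean zero, it follows that
\[
\norm\Psi_2^2\;\eta_t*\Phi(x)=t^d\int(z-\Phi(x))\;\eta_t*\big(\abs{U_{z,t}}^2-\abs{P_tU_{z,t}}^2\big)(x)\dif z .
\]
As $\Phi$ is Lipschitz, we have
\[
1+\abs{\Phi(x)-z}/t\lesssim(1+\abs{x-y}/t)(1+\abs{\Phi(y)-z}/t).
\]
This implies that $P_tU_{z,t}$ decays like $U_{z,t}$, so that for every $n$,
\[
t^d\,\abs[\big]{\abs{U_{z,t}(y)}^2-\abs{P_tU_{z,t}(y)}^2}\lesssim_n\abs{k_t(y,z)}(1+\abs{\Phi(y)-z}/t)^{-n}.
\]
Insert this with $n=4d+4$, and use the preceding inequality and the decay of $\eta$ to extract the factor $(1+\abs{\Phi(x)-z}/t)^{-2d-3}$.
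The remaining integral in $y$ is $O(t^{-d}\kappa(z,t))$, which proves the lemma.
\end{proof}

For $t\le r$, Lemma~\ref{lem:recover}, \eqref{eq:W}, and the Cauchy--Schwarz inequality give
\[
\int_{B(x_0,r)}\frac{\abs{\eta_t*\Phi}^2}{t^2}
\lesssim\int_{B(\Phi(x_0),\Lambda r)}\rho_t*\kappa(\cdot,t)^2
\lesssim\int\frac{\kappa(z,t)^2\dif z}{(1+\abs{z-\Phi(x_0)}/r)^{d+2}} .
\]
Summing in $t$ and applying Lemma~\ref{lem:test} to the balls $B(\Phi(x_0),2^nr)$, $n\ge0$, we arrive at
\[
\sup_{x_0,r}\ r^{-d}\sum_{t\le r}\int_{B(x_0,r)}\frac{\abs{\eta_t*\Phi}^2}{t^2}\lesssim\cN_2^2 .
\]
The left side is comparable to $\norm{D\Phi}_{\BMO}^2$ by the Littlewood--Paley characterization $\BMO=\dot F^0_{\infty,2}$ \cite[Section 5]{FJ}.
That characterization holds modulo polynomials, which causes no ambiguity because $D\Phi$ is bounded.
Theorem~\ref{thm:bmo} follows.\qed

\subsection{Application to directional Hilbert transforms}
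\begin{proof}[Proof of Corollary~\ref{cor:Hu}]
For $\abs r\le1$ the map $\Phi_{x,r}(y)=y+ru(x,y)$ satisfies the hypotheses of Theorem~\ref{thm:bmo} with $\lambda=1-c$, $\Lambda=1+c$, and $W=(1-c)^{-d}$.
Moreover $\norm{D\Phi_{x,r}}_{\BMO}=\abs r\norm{D_yu(x,\cdot)}_{\BMO}$.
By Minkowski's inequality and that theorem, the left side in the corollary is at most a constant times
\[
\int_{-1}^1\Big(\int_\R\norm{D\Phi_{x,r}}_{\BMO}^p\norm{f(x+r,\cdot)}_p^p\dif x\Big)^{1/p}\frac{\dif r}{\abs r}
\le2\sup_x\norm{D_yu(x,\cdot)}_{\BMO}\norm f_p .\qedhere
\]
\end{proof}

\end{document}
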